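\documentclass[a4paper,11pt,twoside,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\text{\rm Re}\,}
\renewcommand{\Im}{\text{\rm Im}\,}
\newcommand{\dist}{\text{\rm dist}}

\begin{document}

\title{On solutions of the semilinear heat equation which blow up on a prescribed curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\Omega$ be a domain in $\mathbb{R}^2$, and let $p>1$. We are concerned with positive solutions of
\begin{equation}\label{heat}
\partial_t u = \Delta u + u^p
\end{equation}
which become singular at time $t=0$. The blow-up set of $u$ consists of the points $x$ such that $u$ is unbounded in every neighborhood of $(x,0)$. \\

Solutions with a single blow-up point were found by F. Weissler \cite{We} and by A. Friedman and B. McLeod \cite{FM}. F. Merle \cite{Me} prescribed finitely many blow-up points, and Y. Giga and R. Kohn \cite{GK} gave radial solutions which blow up on a sphere. As for restrictions, J. Vel\'azquez \cite{Ve2} bounded the measure of the blow-up set in codimension one. H. Zaag \cite{Za1,Za2} proved that a continuum of blow-up points in the plane is a $C^2$ curve, provided that the blow-up profile is nondegenerate. \\

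It is a long-standing question which curves actually occur, the standard test case being an ellipse. To our knowledge, the only curves of interior blow-up points in the literature are lines and circles. The difficulty is that all points of the curve have to blow up at the same moment. This amounts to infinitely many conditions, and they cannot be imposed by solving (\ref{heat}) backward from the singular time. \\

We show that every real-analytic Jordan curve occurs for the Dirichlet problem with boundary values that do not depend on time.

\begin{theorem}\label{main}
Let $p>1$, and let $\Gamma \subset \mathbb{R}^2$ be a regular real-analytic Jordan curve. There exist an annular domain $\Omega \supset \Gamma$ with analytic boundary, a positive analytic function $g$ on $\partial\Omega$, and a positive smooth solution $u$ of (\ref{heat}) on $\overline{\Omega} \times (-\infty,0)$ such that
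\[u(\cdot,t) = g \quad \text{on } \partial\Omega \text{ for all } t<0,\]
and the blow-up set of $u$ is exactly $\Gamma$. Near $\Gamma \times \{0\}$, the function $u^{1-p}$ is bounded above and below by positive multiples of
\[|t| + \frac{\dist(x,\Gamma)^2}{|\log(|t| + \dist(x,\Gamma)^2)|}.\]
Moreover, $\max g / \min g$ can be taken arbitrarily close to $1$.
\end{theorem}

In particular, every ellipse is the blow-up set of a solution of (\ref{heat}). The domain $\Omega$ and the function $g$ are produced by the proof. We do not obtain solutions with zero boundary values or solutions on the whole plane, and in those two settings the question remains open. \\

The solution is modelled on a one-dimensional blow-up solution placed on each normal segment of $\Gamma$. The linearized operator is studied by Fourier analysis along the curve, with finitely many obstructions on each fibre, as in elliptic gluing constructions such as \cite{Br}. Here there are two obstructions, the time and the position of blow-up. We remove them by adjusting $g$ on the two components of $\partial\Omega$. \\

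A boundary mode of frequency $k$ is damped exponentially in $k$ before it reaches $\Gamma$. We therefore use functions whose radius of analyticity along $\Gamma$ decreases with slope exactly $1$ in the normal direction. Similar domains appear in the description of reachable states in control theory, see P. Martin, L. Rosier and P. Rouchon \cite{MRR} and C. Laurent and L. Rosier \cite{LR}. At this critical slope, the usual parabolic estimates do not absorb the errors caused by the curvature of $\Gamma$. In conformal coordinates, however, the only error of top order is a multiple of $\partial_t u$. We control it by working with functions that are holomorphic in a sector of the complex time plane, with a weight of the kind introduced by M. Nagumo \cite{Na}. \\

In Section 2, we describe the one-dimensional solution. \\

In Section 3, we estimate its linearized operator near the blow-up point, by the method of S. Filippas and R. Kohn \cite{FK} and J. Bricmont and A. Kupiainen \cite{BK}. \\

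In Section 4, we define weights which depend on the frequency, and construct two barriers. \\

In Section 5, we solve the model problem for each frequency, with no loss of derivatives. \\

In Section 6, we prove Theorem \ref{main} by a contraction argument. A resonance at one frequency is avoided by the choice of the width of $\Omega$, as in the work of A. Malchiodi and M. Montenegro \cite{MM}.

\section{The one-dimensional solution}

We put $\alpha = \frac{1}{p-1}$ and $\gamma = \alpha+1$. We use $\tau = -t$ as the time variable, so that evolution proceeds toward smaller $\tau$. The self-similar variables are
\[z = y/\sqrt{\tau}, \qquad \sigma = -\log \tau.\]
We write $a \lesssim b$ for $a \leq Cb$, and $a \approx b$ if $a \lesssim b \lesssim a$. \\

Let $U_\infty$ be the positive solution of $U_\infty'' + U_\infty^p = 0$ with zero boundary values on a symmetric interval slightly larger than $[-1,1]$. We restrict it to $[-1,1]$ and put $V_\infty = pU_\infty^{p-1}$. The largest Dirichlet eigenvalue $\lambda$ of $\partial_y^2 + V_\infty$ on $[-1,1]$ is positive. Indeed, this holds on the larger interval, with $U_\infty$ as a test function, and it persists by continuity. Let $\varphi>0$ be the corresponding eigenfunction. The second eigenvalue is negative, because its eigenfunction is odd and $-U_\infty'$ is a positive solution of the linearized equation on $(0,1]$.

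\begin{proposition}\label{U}
There is a solution $U$ of $\partial_t U = \partial_y^2 U + U^p$ on $[-1,1] \times \{\tau>0\}$ with $U(\pm 1,\tau) = U_\infty(1)$, which is even in $y$, decreasing in $|y|$, and increasing in $t$. It blows up at $\tau=0$, and only at $y=0$. For large $\tau$, it is a convergent power series in $e^{-\lambda\tau}$ with constant term $U_\infty$.
\end{proposition}

\textbf{Proof.}
The unstable manifold of $U_\infty$ is one-dimensional and analytic (see \cite{He}), and the flow on it can be linearized analytically. This gives a solution
\[U = U_\infty + e^{-\lambda\tau}\varphi + \ldots.\]
The monotonicity properties hold for large $\tau$ and are preserved by the maximum principle.

By convexity, $m = \int (U-U_\infty)\,\varphi$ satisfies both $\partial_t m \geq \lambda m$ and $\partial_t m \geq cm^p - Cm$. Hence $U$ blows up in finite time, and we translate that time to $0$.

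Finally, let $1<q<p$. As in \cite{FM}, the maximum principle gives $\partial_y U + c\,y\,U^q \leq 0$ on $[0,1]$ for small $c>0$. Thus $U$ stays bounded away from $y=0$. \\

We use the following result of M. Herrero and J. Vel\'azquez \cite{HV1,HV2}; see \cite{Ve1} for solutions on a bounded interval. It applies to positive solutions with a single maximum which blow up only at an interior point.

\begin{theorem}\label{HV}
As $\tau \to 0$, we have
\begin{align}
&\tau^\alpha \, U(z\sqrt{\tau},\tau) = \alpha^\alpha \Big( 1 - \frac{z^2-2}{4p\sigma} \Big) + o(\sigma^{-1}), \label{inner} \\
&\tau^\alpha \, U(\xi\sqrt{\tau\sigma},\tau) \to \alpha^\alpha \Big( 1 + \frac{p-1}{4p}\,\xi^2 \Big)^{-\alpha}, \label{middle}
\end{align}
locally uniformly in $z$ and $\xi$. Moreover, $U(y,0) \approx (y^2/|\log|y||)^{-\alpha}$ for small $y \neq 0$.
\end{theorem}

Let $V = pU^{p-1}$. We define
\[\hat{\tau} = \frac{\tau}{1+\tau}, \qquad r^2 = \hat{\tau} + y^2, \qquad \ell = \log \frac{10}{r^2}, \qquad W = \hat{\tau} + \frac{y^2}{\ell}.\]
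Note that $r^2/\ell \leq W \leq r^2$.

\begin{proposition}\label{V}
We have $U \approx W^{-\alpha}$. The function $\hat{V} = \tau V - \gamma$ satisfies
\[\sup_y \hat{V} \to 0, \qquad |\hat{V}| \lesssim \sigma^{-1}(1+|z|)^3, \qquad \sigma\hat{V} \to -\tfrac{1}{4}(z^2-2)\]
as $\tau \to 0$, where the last limit is locally uniform in $z$.
\end{proposition}

\textbf{Proof.}
The first assertion needs proof only near $(0,0)$. For $y^2 \leq \tau\sigma$ it follows from (\ref{middle}). For $y^2 \geq \tau\sigma$, the value $U(y,\tau)$ lies between $U(y,0)$ and the value at the earlier time at which $y^2 = \tau\sigma$. Both are comparable to $W^{-\alpha}$.

The two limits follow from (\ref{inner}) and the monotonicity in $|y|$. The function $\phi = \tau^\alpha U - \alpha^\alpha$ is bounded and satisfies
\[\partial_\sigma \phi = \partial_z^2 \phi - \tfrac{z}{2}\,\partial_z \phi + b\,\phi, \qquad b \leq 1+o(1).\]
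For large $\sigma$, the function $|z|^3/\sigma$ is a supersolution on $|z| \geq 10$. Together with (\ref{inner}), this gives $|\hat{V}| \lesssim |\phi| \lesssim \sigma^{-1}(1+|z|)^3$. \\

For small $\theta>0$, let $S = \{\tau \in \mathbb{C} \setminus \{0\}: |\arg \tau| < \theta\}$.

\begin{proposition}\label{sector}
The function $U$ extends holomorphically to $\tau \in S$, and
\[|U(y,\tau) - U(y,\Re\tau)| \leq C\,\theta\,U(y,\Re\tau),\]
where $C$ is independent of $\theta$.
\end{proposition}

\textbf{Proof.}
For large $\Re\tau$ this follows from the power series. Now let $\tau_0>0$ be bounded, and put $U_0 = U(\cdot,\tau_0)$. We have $U_0^{p-1} \lesssim \tau_0^{-1}$, and local parabolic estimates give $|\partial_y^j U_0| \lesssim \tau_0^{-j/2}\,U_0$ for $j=1,2$.

By the Gaussian bound for its kernel, the Dirichlet heat semigroup at complex times $\zeta$ with $|\zeta| \leq \tau_0$ and $|\arg\zeta| \leq \frac{\pi}{3}$ is uniformly bounded in the norm $\sup |w|/U_0$. Hence the equation
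\[\partial_\zeta w = \partial_y^2 w + \partial_y^2 U_0 + (U_0+w)^p, \qquad w|_{\zeta=0} = 0,\]
can be solved by contraction for $|\zeta| \leq c\tau_0$. The solution is holomorphic and satisfies $|w| \lesssim |\zeta|\,U_0/\tau_0$. It remains to take $\tau_0 = \Re\tau + |\Im\tau|$ and $\zeta = \tau_0-\tau$. \\

We put $\eta = \frac{1}{40}$, and fix $\theta$ so small that $|U| \approx W^{-\alpha}$ on $S$ and
\begin{equation}\label{Vbound}
|V| \leq \frac{\gamma+\eta}{\Re\tau} \quad \text{for all small } \tau \in S.
\end{equation}
Here and below, the weights $r$, $\ell$, $W$, and those built from them, are evaluated at $\Re\tau$. For $k \in \mathbb{R}$ we define
\[P_k = -\partial_\tau - \partial_y^2 + k^2 - V.\]

\section{The linearized operator near the blow-up point}

In this section $\tau$ is real. Let $\chi \geq 0$ be an even cut-off function which equals $1$ on $[-\frac12,\frac12]$ and is supported in $(-1,1)$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(e^{-z^2/4}\,dz)$, and put
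\[N = \sigma^{-\frac74}\,(1+|z|)^3.\]

\begin{proposition}\label{local}
Let $R$ be small and $0<\tau_*<R^2$. Suppose that $P_0 v = f$ for $|y| \leq R$ and $\tau_* \leq \tau \leq R^2$. Assume that $q = \tau^\alpha v$ and $F = \tau^\gamma f$ have the following properties:

(i) $|q| \leq N$ if $\tau = R^2$ or $|y| \geq R/2$.

(ii) $|F| \leq N \min\{1,\sigma^{1/4}N\}$.

(iii) At $\tau = \tau_*$, the function $\chi(y/R)\,q$ is orthogonal to $1$ and $z$.

Then $|q| \leq CN$, where $C$ is independent of $R$ and $\tau_*$.
\end{proposition}

\textbf{Proof.}
Let $L = -\log R^2$ and $M = \sup |q|/N$. We have
\[\partial_\sigma q = Hq + \hat{V}q + F, \qquad H = \partial_z^2 - \tfrac{z}{2}\,\partial_z + 1.\]
The functions $1$, $z$, and $h = z^2-2$ are eigenfunctions of $H$ with eigenvalues $1$, $\frac12$, and $0$. On their orthogonal complement, $H \leq -\frac12$. We decompose
\[\tilde{q} = \chi(y/R)\,q = q_0 + q_1 z + q_2 h + q_-\]
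accordingly. The error caused by the cut-off is supported in $|z| \geq \frac12 e^{(\sigma-L)/2}$. By (i), its norm in the weighted space $H^{-1}$ is $O(\sigma^{-7/4}e^{-(\sigma-L)})$. Moreover,
\[\|\hat{V}\tilde{q}\| \lesssim M\sigma^{-\frac74-1}, \qquad \|\chi F\| \lesssim \sigma^{-\frac74-\frac32}.\]
We integrate the equations for $q_0$ and $q_1$ backward from $\tau_*$, using (iii). For $q_-$ we use the energy inequality, starting from $\sigma = L$. The result is
\[|q_0| + |q_1| + \|q_-\| \lesssim \sigma^{-\frac74} \Big( \frac{M+1}{\sigma} + e^{-\frac{\sigma-L}{4}} \Big).\]
Since $\langle h^2,h\rangle = 8\,\langle h,h\rangle$, Proposition \ref{V} now gives
\[\partial_\sigma q_2 = -\frac{2+o(1)}{\sigma}\,q_2 + \sigma^{-\frac74}\,O\Big( \frac{M+1}{\sigma^2} + \sigma^{-\frac32} + e^{-\frac{\sigma-L}{4}} \Big).\]
We multiply by $\sigma^{15/8}$ and integrate from $L$. This yields $|q_2| \lesssim \sigma^{-7/4}(1+M/L)$, and so the same bound holds for $\|\tilde{q}\|$.

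It follows that $|q| \lesssim \sigma^{-7/4}(1+M/L)$ on $|z| \leq 10$. For bounded $\sigma-L$ this is a consequence of the maximum principle, and afterwards of interior estimates. On $|z| \geq 10$ we have
\[(\partial_\sigma - H - \hat{V})(\sigma^{-\frac74}|z|^3) \geq \tfrac14\,\sigma^{-\frac74}|z|^3.\]
Therefore $M \lesssim 1+M/L$, which bounds $M$ when $L$ is large.

\section{Weights and barriers}

Let $k_0$ be a large constant. To each frequency $k$ we associate the numbers
\[R = \frac{1}{\max\{|k|,k_0\}}, \qquad L = -\log R^2, \qquad A = LR^2.\]
All constants below are independent of $k$. In statements about a single frequency with $|k| \geq k_0$, they are also independent of $k_0$. We define
\[n = \ell^{-\frac74}\,(r^2/W)^{\frac32}, \qquad d = \min\{1,\dist(\tau,\partial S)\}.\]
Then
\begin{equation}\label{basic}
\ell^{-\frac74} \leq n \leq \ell^{-\frac14}, \qquad |y| \lesssim n^2, \qquad d \lesssim W.
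\end{equation}
Fix a smooth nondecreasing function $m$ with $m(x)=x$ for $x \leq \frac12$ and $m(x)=1$ for $x \geq 2$. The weight for the frequency $k$ is
\[\omega_k = \cosh(ky)\,\mu_k, \qquad \mu_k = \Big( 1+\frac{A}{W} \Big)^\gamma \, m\big( R^{-2}L^{\frac74}\,Wn \big).\]
We call a positive function $\mu$ $k$-admissible if
\[|\partial_\tau\mu| \lesssim \frac{\mu}{W}, \qquad |\partial_y\mu| \lesssim \frac{\mu}{r}, \qquad |\partial_y^2\mu| \lesssim \frac{\mu}{r^2}, \qquad k\tanh(ky)\,\partial_y\mu \leq \frac{C\mu}{r^2}.\]
Products of $k$-admissible functions are $k$-admissible.

\begin{proposition}\label{weights}
The function $\mu_k$ and all negative powers of $W$ are $k$-admissible. Moreover, $\mu_0 \approx W^{-\alpha}n$, and
\[1 \lesssim \mu_k \lesssim (1+|k|)^3\,W^{-\alpha}n, \qquad \mu_k \lesssim (1+|k-j|)^{3\gamma+3}\,\mu_j.\]
\end{proposition}

\textbf{Proof.}
The first three conditions hold for $r$, $\ell$, and $W$ by differentiation, and hence for all the functions in question. The fourth holds for decreasing functions of $W$, since $W$ increases with $|y|$. We have $Wn \geq r^2\ell^{-7/4}$, so the factor involving $m$ equals $1$ unless $r \lesssim R$. In that region $|k\tanh(ky)| \leq |k| \lesssim 1/r$. This proves admissibility.

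The lower bound for $\mu_k$ is clear if the argument of $m$ is at least $1$. Otherwise $W \lesssim R^2$ and
\[\mu_k \gtrsim L^\gamma\,(R^2/W)^\alpha\,(L/\ell)^{\frac74} \gtrsim 1,\]
because $\ell \leq L + \log(10R^2/W)$. The remaining estimates follow from $m(x) \approx \min\{1,x\}$. \\

We shall apply the maximum principle to $|v|$ on horizontal half-lines $\tau_0 + [0,\infty) \subset S$, by means of Kato's inequality. On such a line, $\partial_\tau d = \sin\theta$ as long as $d<1$.

\begin{proposition}\label{freeze}
Given $\Lambda \geq 1$, there is a constant $c_0>0$ such that the following holds for large $k_0$. Suppose that $|P_k v| \leq \omega_k\,(Wd)^{-1/2}$ on a horizontal half-line. Suppose also that $|v| \leq \omega_k$ at those of its points where $|y|=1$ or $\Re\tau \geq \min\{\Lambda A,c_0W\}$. Then $|v| \lesssim \omega_k$ on the whole half-line.
\end{proposition}

\textbf{Proof.}
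In the remaining region we have $d \leq \Re\tau \leq c_0W$, and hence $\Re\tau \lesssim c_0r^2/\ell$. The function $\Psi = \omega_k\,(1-(d/W)^{1/2})$ is comparable to $\omega_k$. By admissibility,
\[(-\partial_\tau - \partial_y^2 + k^2 - |V|)\,\Psi \geq \frac{\omega_k}{(Wd)^{1/2}} \Big( \frac{\sin\theta}{2} - C\Big(\frac{d}{W}\Big)^{\frac12} - C\,\frac{|k|d}{r} \Big).\]
If $r^2 \leq R$, then $\ell \geq L/2$, and so $(kd)^2 \leq \Lambda L\,\Re\tau \lesssim \Lambda c_0r^2$. If $r^2 \geq R$, then $(kd)^2 \leq \Lambda^2L^2R\,r^2$. Hence the expression in parentheses is at least $\frac14\sin\theta$ for small $c_0$ and large $k_0$. A multiple of $\Psi$ is therefore a barrier for $|v|$. \\

The next estimate recovers a full time derivative. It is the reason for working in a sector.

\begin{proposition}\label{derivative}
Let $\mu$ be $k$-admissible, and put $\omega = \cosh(ky)\,\mu$. Suppose that $v$ is holomorphic in $\tau \in S$, that $v(\pm1,\tau)$ is independent of $\tau$, and that
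\[|v| \leq \omega, \qquad |(-\partial_\tau-\partial_y^2+k^2)\,v| \leq \omega\,(Wd)^{-\frac12}.\]
Then $|\partial_\tau v| \lesssim \omega\,(Wd)^{-1/2}$.
\end{proposition}

\textbf{Proof.}
Let $\Psi = \omega\,(Wd)^{-1/2}$. Cauchy's estimate on discs of radius $d/2$ gives
\[|\partial_\tau v| \lesssim \frac{\omega}{d}, \qquad |(-\partial_\tau-\partial_y^2+k^2)\,\partial_\tau v| \lesssim \frac{\Psi}{d}.\]
The first inequality suffices where $d \geq cW$, for any fixed $c>0$. Where $d \leq cW$ and $c$ is small, we have
\[(-\partial_\tau-\partial_y^2+k^2)\,\Psi \geq \Big( \frac{\sin\theta}{2d} - \frac{C}{W} \Big)\,\Psi \geq \frac{\sin\theta}{4d}\,\Psi.\]
Since $\partial_\tau v$ vanishes at $y=\pm1$, the maximum principle completes the proof.

\section{The model problem}

In this section, $k \geq 0$ and $k^2 \neq \lambda$. Let $f$ be a continuous function on $[-1,1] \times S$ which is holomorphic in $\tau$, even or odd in $y$, and satisfies
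\begin{equation}\label{source}
|f| \leq \omega_k\,n\,(Wd)^{-\frac12}.
\end{equation}
We put $C_k = 1+|k^2-\lambda|^{-1}$ in the even case and $C_k=1$ in the odd case. We also put $\delta = L^{-1/4}$ if $k \geq k_0$, and $\delta = C_k$ if $k<k_0$. All functions constructed below are holomorphic in $\tau$ and have the parity of $f$.

\begin{proposition}\label{forward}
There is a solution $v_f$ of $P_kv_f=f$ with zero boundary values, which depends linearly on $f$. There is also a solution $\Phi$ of $P_k\Phi=0$ whose boundary values are independent of $\tau$. They satisfy
\begin{equation}\label{rough}
\delta^{-1}\,|v_f| + |\Phi| \lesssim \Big( 1+\frac{A}{\Re\tau} \Big)^{\gamma+\eta}\cosh(ky).
\end{equation}
For real $\tau$ and $0<y<1$ we have $\Phi>0$. More precisely, $\Phi \geq \sinh(ky)$ if $k \geq k_0$, and $\Phi(y,R^2) \gtrsim y$ on $[0,\frac12]$ if $k<k_0$.
\end{proposition}

\textbf{Proof.}
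We first work in the region $\Re\tau \geq \Lambda A$, where $\Lambda$ is a large constant. There are two cases. \\

(i) Suppose that $k \geq k_0$. Let $p_s$ be the Dirichlet heat kernel of $[-1,1]$, and define
\[G_0F(y_0,\tau) = \int_0^\infty \int_{-1}^1 e^{-k^2s}\,p_s(y_0,y)\,F(y,\tau+s)\,dy\,ds.\]
The measure
\[e^{-k^2s}\,p_s(y_0,y)\,\frac{\cosh(ky)}{\cosh(ky_0)}\,dy\]
has mass at most $1$. Its mass on $|y| \leq ks/2$ is at most $e^{-k^2s/2}$. In our region $\ell \lesssim L$, so that $|V| \lesssim (\Lambda A+y^2/L)^{-1}$. With respect to $\sup|v|/\cosh(ky)$, the operator $G_0V$ therefore has norm at most
\[C\int_0^\infty \Big( \frac{1}{\Lambda A+s^2/A} + \frac{e^{-k^2s/2}}{\Lambda A} \Big)\,ds \lesssim \Lambda^{-\frac12}.\]
We fix $\Lambda$ so that this norm is at most $\frac12$.

Next, we have $\mu_k \lesssim 1$ and
\begin{equation}\label{gain}
n\,W^{-\frac12} \lesssim L^{-\frac14}\,(A+y^2/L)^{-\frac12}.
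\end{equation}
For $r^2 \leq R$ this holds because $\ell \approx L$. For $r^2 \geq R$ it follows from $nW^{-1/2} \lesssim L^{1/4}/r$ and $r^2/L \gtrsim A$. At the point $\tau+s$ we have $d \gtrsim \min\{s,1\}$, and the set $ks/2<|y|\leq 1$ is empty for $s \geq 1$. Consequently,
\[\frac{|G_0f|}{\cosh(ky_0)} \lesssim L^{-\frac14} \int_0^\infty \Big( \frac{s^{-1/2}}{(A+s^2/A)^{1/2}} + \frac{e^{-k^2s/2}}{(A\min\{s,1\})^{1/2}} \Big)\,ds \lesssim L^{-\frac14}.\]
We put $v_f = (1-G_0V)^{-1}G_0f$. We obtain $\Phi$ by applying $(1-G_0V)^{-1}$ to $\cosh(ky)$ or to $\sinh(ky)$, according to the parity. For real $\tau$ and $y>0$, all terms of the Neumann series are nonnegative, so $\Phi \geq \sinh(ky)$. \\

(ii) Suppose that $k<k_0$. We begin in the region $\Re\tau \geq \tau_1$, with $\tau_1$ large, and first replace $V$ by $V_\infty$. On the orthogonal complement of $\varphi$ the semigroup decays exponentially, and we integrate along horizontal half-lines.

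The coefficient $b$ of $\varphi$ satisfies an equation $-b' = (\lambda-k^2)\,b+F$. If $k^2>\lambda$, we again integrate horizontally from infinity. If $k^2<\lambda$, we put
\[b(\tau) = -\int_{\tau_1}^\tau e^{-(\lambda-k^2)(\tau-\tau')}\,F(\tau')\,d\tau'.\]
Here the path follows the real axis to $\max\{\tau_1,\frac12\Re\tau\}$ and then goes straight to $\tau$. On the last segment, $d(\tau') \gtrsim \min\{1,|\tau-\tau'|\}$.

Thus a source of size $d^{-1/2}$ produces a solution of size $O(C_k)$. A source of size $e^{-\lambda\Re\tau}$ produces a solution of size $O(\tau_1e^{-\lambda\tau_1})$, uniformly in $k$. Since $|V-V_\infty| \lesssim e^{-\lambda\Re\tau}$, a Neumann series yields $v_f$, with $|v_f| \lesssim C_k$.

In the even case with $k^2<\lambda$, we take $\Phi = e^{k^2\tau}\,\partial_tU$. In the other cases, let $\Phi_\infty$ be the solution of
\[\Phi_\infty'' + (V_\infty-k^2)\,\Phi_\infty = 0\]
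of the given parity, normalized by $\Phi_\infty(0)=1$ or $\Phi_\infty'(0)=1$. By Sturm comparison, it is bounded below on $[0,1]$ by a positive multiple of $\varphi$ or of $-U_\infty'$, respectively. We let $\Phi-\Phi_\infty$ be the solution constructed above for the source $(V-V_\infty)\,\Phi_\infty$. Then $\Phi$ is uniformly bounded. Since $V \geq V_\infty$ for real $\tau$, we have $\Phi \geq \Phi_\infty$ for real $\tau$ and $y \geq 0$. \\

In both cases we continue $v_f$ and $\Phi$ to $S$ by solving along horizontal lines, with the same boundary values. This preserves holomorphy and, by the maximum principle, the lower bounds. It also gives (\ref{rough}) for $\Re\tau \geq \Lambda A$.

Now let $x = \Re\tau \leq \Lambda A$. The argument for (\ref{gain}) shows that
\[|f| \lesssim L^{-\frac14}\,(A/x)^\gamma\,(xd)^{-\frac12}\cosh(ky).\]
By (\ref{Vbound}), the norm $\sup_y|v|/\cosh(ky)$ of a homogeneous solution grows at most by the factor $(x'/x)^{\gamma+\eta}$ between $\Re\tau=x'$ and $\Re\tau=x$. Moreover,
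\[\int_x^{\Lambda A} \Big(\frac{x'}{x}\Big)^{\gamma+\eta} \Big(\frac{A}{x'}\Big)^{\gamma} \frac{dx'}{(x'(x'-x))^{1/2}} \lesssim \Big(\frac{A}{x}\Big)^{\gamma+\eta}.\]
Hence (\ref{rough}) holds on all of $S$. \\

We need to know that the boundary values have a sufficiently strong effect at the blow-up point.

\begin{proposition}\label{lower}
For $0<\tau \leq R^2$, we have
\[\Phi(\sqrt{\tau},\tau) \gtrsim L^{-\eta}\,\Big(\frac{A}{\tau}\Big)^\gamma\,\Big(\frac{\tau}{R^2}\Big)^{\frac12+2\eta}.\]
\end{proposition}

\textbf{Proof.}
Fix $Z>1$ such that the first Dirichlet eigenvalue of $-\partial_z^2+\frac{z}{2}\partial_z$ on $(0,Z)$ is less than $\frac12+\eta$. Let $\psi>0$ be the eigenfunction. We claim that
\begin{equation}\label{start}
\Phi(zR,R^2) \gtrsim L^{\gamma-\eta}\,z \qquad \text{for } 0 \leq z \leq Z.
\end{equation}
For $k<k_0$ this is contained in Proposition \ref{forward}.

Let $k \geq k_0$. By (\ref{middle}), there is a small fixed $\xi>0$ such that $V \geq (\gamma-\eta)/\tau$ in the region
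\[R^2 \leq \tau \leq \tau_2 = \frac{\xi^2A}{16}, \qquad 0 \leq y \leq \xi\sqrt{\tau L}.\]
The function
\[\Xi = L\,e^{-\frac{\xi^2L}{16}}\,\frac{R^2y}{\tau^{3/2}}\,\exp\Big( k^2\tau+\frac{y^2}{4\tau} \Big)\]
is annihilated by $-\partial_\tau-\partial_y^2+k^2$. On the curve $y=\xi\sqrt{\tau L}$ we have $R^2y\,\tau^{-3/2} \geq L^{-1}$ and $2k\tau \leq y/2$. The latter gives
\[k^2\tau+\frac{y^2}{4\tau}-ky = \frac{(y-2k\tau)^2}{4\tau} \geq \frac{\xi^2L}{16}.\]
Thus $\Xi \geq \sinh(ky)$ on this curve. By the maximum principle,
\[\Phi \geq (\tau_2/\tau)^{\gamma-\eta}\,(\sinh(ky)-\Xi)\]
in the region. At $\tau=R^2$ and for $z \leq Z$, we have $\Xi \leq z/2$ if $k_0$ is large. This proves (\ref{start}).

For $\tau \leq R^2$ and $0 \leq z \leq Z$, we again have $V \geq (\gamma-\eta)/\tau$. Hence
\[e^{k^2\tau}\,(R^2/\tau)^{\gamma-\frac12-2\eta}\,\psi(z)\]
is a subsolution of $P_k$. The assertion follows by comparison, using (\ref{start}) and $A=LR^2$. \\

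We can now choose the boundary values.

\begin{proposition}\label{inverse}
There is a unique number $\beta$ such that $v=v_f+\beta\Phi$ is bounded by a multiple of $\omega_k$. The function $v$ depends linearly on $f$, and
\[|v| + (Wd)^{\frac12}\,|\partial_\tau v| \lesssim C_k\,\omega_k.\]
\end{proposition}

\textbf{Proof.}
On the curve $y=\sqrt{\tau}$ we have $\omega_k = O(\tau^{1-\gamma})$ for fixed $k$. By Proposition \ref{lower}, $\Phi/\omega_k$ is unbounded. This gives uniqueness, and linearity follows once existence is known. We proceed in three steps. \\

(i) Let $\tau_*>0$ be small. Choose $\beta$ such that $v=v_f+\beta\Phi$ satisfies condition (iii) of Proposition \ref{local}. By parity this is a single equation, and it is solvable since $\Phi>0$ for $y>0$.

We apply Proposition \ref{local} to $e^{-k^2\tau}v$, divided by a large multiple of
\[(\delta+|\beta|)\,L^\eta\,B, \qquad B = A^\gamma R^{-2}L^{\frac74}.\]
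To check the hypotheses, write
\[B\,\tau^{-\alpha}N = (A/\tau)^\gamma\,E, \qquad E = \frac{\tau}{R^2}\,\Big(\frac{L}{\sigma}\Big)^{\frac74}(1+|z|)^3.\]
For $\tau \leq R^2$, we have $E \gtrsim (R^2/\tau)^\eta$ if $\tau=R^2$ or $|y| \geq R/2$. So the first hypothesis follows from (\ref{rough}). For $|y| \leq R$ and $\tau \leq R^2$, we have $\omega_k \lesssim B\,\tau^{-\alpha}n$ and $n \lesssim \min\{N,L^{-1/4}\}$. Therefore
\[\tau^\gamma|f| \lesssim B\,n^2 \lesssim L^{-\frac14}\,B\,N\min\{1,\sigma^{\frac14}N\},\]
which is the second hypothesis. We conclude that
\begin{equation}\label{fine}
|v| \lesssim (\delta+|\beta|)\,L^\eta\,(A/\tau)^\gamma\,E \qquad \text{for } |y| \leq R, \ \tau_* \leq \tau \leq R^2.
\end{equation}

We evaluate $\beta\Phi=v-v_f$ at $\tau=\rho R^2$ and $y=\sqrt{\tau}$. Proposition \ref{lower}, (\ref{rough}), and (\ref{fine}) give
\[|\beta|\,L^{-\eta}\rho^{\frac12+2\eta} \lesssim \delta\,L^\eta\rho^{-\eta} + (\delta+|\beta|)\,L^\eta\rho.\]
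Take $\rho=cL^{-6\eta}$ with $c$ small. Then the term containing $\beta$ on the right is absorbed, and we obtain
\[|\beta| \lesssim \delta\,L^{6\eta}.\]
Letting $\tau_* \to 0$ along a subsequence, we find a number $\beta$ with this bound for which (\ref{fine}) holds for all $0<\tau \leq R^2$. \\

(ii) We claim that
\begin{equation}\label{goal}
|v| \lesssim \delta\,L^{9\eta}\,\omega_k
\end{equation}
for real $\tau$. Since $\mu_k \gtrsim 1$, this holds where $\tau \geq \Lambda A$, and therefore also at $y=\pm1$. By Proposition \ref{freeze}, it remains to consider points with $c_0W \leq \tau \leq \Lambda A$. We apply that proposition with the constant $\max\{1,\delta L^{9\eta}\}$, and read (\ref{goal}) with this constant.

At the remaining points, $W \approx \tau$, $z^2 \lesssim \sigma$, and $n \approx N$. Hence
\[\mu_k \approx (A/\tau)^\gamma\,\min\{1,E\}.\]
If $\tau \leq R^2$, $|y| \leq R$, and $E \leq 1$, then (\ref{goal}) follows from (\ref{fine}). In every other case $E \gtrsim 1$, and the inequality $z^2 \lesssim \sigma$ forces $\tau \gtrsim R^2L^{-2}$. Then $(A/\tau)^\eta \lesssim L^{3\eta}$, and (\ref{goal}) follows from (\ref{rough}).

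Since $9\eta<\frac14$, we have $\max\{1,\delta L^{9\eta}\} \lesssim C_k$. Thus $|v| \lesssim C_k\,\omega_k$ for real $\tau$. \\

(iii) The argument in (ii) applies on every horizontal half-line contained in $\Re\tau \geq R^2$, since there it uses only (\ref{rough}) and Proposition \ref{freeze}.

Suppose that $x=\Re\tau \leq R^2$. We subtract from $v$ the solution of $w''=k^2w$ with the same boundary values, which is $O(C_k\omega_k)$. We then apply Duhamel's formula along the segment from $2x$ to $\tau$. On this segment,
\[|V|+k^2 \lesssim x^{-1}, \qquad |\partial_y\log\omega_k| \lesssim x^{-\frac12},\]
and $\omega_k(y,\cdot)$ changes by a bounded factor. Hence the heat semigroup is bounded in the norm $\sup|v|/\omega_k$. At a point $\tau'$ of the segment we have $d \gtrsim |\tau'-\tau|$, so the integral of $(xd)^{-1/2}$ is bounded. Gronwall's inequality gives $|v| \lesssim C_k\,\omega_k$ at $\tau$.

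Finally, $|V| \lesssim W^{-1} \lesssim (Wd)^{-1/2}$. The bound for $\partial_\tau v$ is therefore a consequence of Proposition \ref{derivative}.

\section{From approximate to exact solutions}

We identify $\mathbb{R}^2$ with $\mathbb{C}$. The arclength parametrization $\phi$ of $\Gamma$ extends to a conformal embedding of a neighborhood of the real circle in $\mathbb{C}/|\Gamma|\mathbb{Z}$. For small $\varepsilon>0$, let
\[\Omega = \{\phi(\varepsilon(s+iy)): s \in \mathbb{R}, \ |y|<1\}, \qquad a(s,y) = |\phi'(\varepsilon(s+iy))|^2.\]
A function $\tilde{u}$ of period $|\Gamma|/\varepsilon$ in $s$ gives a solution $u=\varepsilon^{-2\alpha}\,\tilde{u}(s,y,t/\varepsilon^2)$ of (\ref{heat}) if and only if
\[a\,(\partial_t\tilde{u}-\tilde{u}^p) = \partial_s^2\tilde{u}+\partial_y^2\tilde{u}.\]
For $\tilde{u}=U+v$, this equation reads
\begin{equation}\label{eqv}
\partial_tv-\partial_s^2v-\partial_y^2v-Vv = \mathcal{F}(v),
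\end{equation}
where
\begin{align*}
&\mathcal{F}(v) = Q(v)-(a-1)\,T(v), \\
&Q(v) = (U+v)^p-U^p-Vv, \\
&T(v) = \partial_y^2U+\partial_tv-Vv-Q(v).
\end{align*}

The frequencies in $s$ are the numbers $k \in \frac{2\pi\varepsilon}{|\Gamma|}\mathbb{Z}$. We let $\varepsilon$ tend to $0$ through those values for which $\sqrt{\lambda}$ lies midway between two consecutive frequencies. Then $C_k \lesssim \varepsilon^{-1}$ for all frequencies $k$.

Since $a(s,0)=1$, we may write
\[a-1 = y\,\big( \varepsilon\,a_1(s)+\varepsilon^2a_2(s,y) \big).\]
The functions $a_1$ and $a_2$ are holomorphic and uniformly bounded for $|\Im s| \leq c_1/\varepsilon$, where $c_1>0$ depends only on $\Gamma$. Their Fourier coefficients are therefore $O(e^{-c_1|k|/\varepsilon})$. \\

Put
\[w_k = e^{-2|k|}\,(1+|k|)^{-3\gamma-6}\,\omega_k.\]
We consider series $v=\sum_kv_k(y,\tau)\,e^{iks}$ which are real for real $\tau$, and whose coefficients are continuous on $[-1,1] \times S$ and holomorphic in $\tau$. Let $X$ and $Y$ be the Banach spaces of such series defined by the norms
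\[\|v\|_X = \sum_k\,\sup\frac{|v_k|+(Wd)^{1/2}\,|\partial_\tau v_k|}{w_k}, \qquad \|f\|_Y = \sum_k\,\sup\frac{(Wd)^{1/2}\,|f_k|}{n\,w_k}.\]
We apply Proposition \ref{inverse} to the even and odd parts of each coefficient. This gives a linear operator $\mathbb{G}:Y \to X$ which is a right inverse of the left side of (\ref{eqv}). The boundary values of $\mathbb{G}f$ are independent of time. The operator $\mathbb{G}$ preserves parity in $y$. Its norm is $O(\varepsilon^{-1})$ in general, and $O(1)$ on odd functions and on the frequencies $|k| \leq \frac12\sqrt{\lambda}$.

\begin{proposition}\label{nonlinear}
On a ball in $X$ whose radius is independent of $\varepsilon$, the maps $Q$ and $y\,T$ are analytic and uniformly bounded with values in $Y$. Multiplication by $a_1$ and by $a_2$ is uniformly bounded on $Y$. The same statements hold if the $k$-th term in both norms is multiplied by $e^{c_1|k|/2\varepsilon}$.
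\end{proposition}

\textbf{Proof.}
We have
\[w_k \approx e^{-(2-|y|)|k|}\,(1+|k|)^{-3\gamma-6}\,\mu_k.\]
Let $|j| \leq |k|$. Then $|j+k| \leq |j|+|k| \leq 2|k|$. By Proposition \ref{weights},
\[\mu_j \lesssim (1+|j|)^3\,W^{-\alpha}n, \qquad \mu_k \lesssim (1+|j|)^{3\gamma+3}\,\mu_{j+k}.\]
It follows that
\[w_j\,w_k \lesssim W^{-\alpha}n\,w_{j+k}.\]
Since $|U|^{p-1} \lesssim (Wd)^{-1/2}$ and $n \leq 1$, we deduce that
\[\|U^{p-l}\,v^{(1)}\cdots v^{(l)}\|_Y \leq C^l\,\|v^{(1)}\|_X\cdots\|v^{(l)}\|_X\]
for all $l \geq 2$. The assertion about $Q$ follows from the binomial series.

By (\ref{basic}), the map $v \mapsto y\,(\partial_tv-Vv)$ is bounded from $X$ to $Y$. Proposition \ref{derivative}, applied to $U$ with $k=0$ and $\mu=W^{-\alpha}$, gives
\[|\partial_y^2U| = |\partial_tU-U^p| \lesssim W^{-\alpha}\,(Wd)^{-\frac12}.\]
Since $|y| \lesssim n^2$ and $w_0 \approx W^{-\alpha}n$, the function $y\,\partial_y^2U$ belongs to $Y$. This proves the assertion about $y\,T$.

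For all $j$ and $k$ we have $w_k \lesssim e^{3|j|}\,w_{j+k}$. Hence the decay of the Fourier coefficients of $a_1$ and $a_2$ bounds the multiplication operators. The last statement is proved in the same way, because the additional weight is submultiplicative.

\begin{proposition}\label{fixed}
If $\varepsilon$ is sufficiently small, there is an element $v \in X$ with $v=\mathbb{G}\mathcal{F}(v)$ and $\|v\|_X \lesssim \varepsilon$.
\end{proposition}

\textbf{Proof.}
The function $f_1=-\varepsilon\,a_1\,y\,\partial_y^2U$ is odd in $y$. So $v_1=\mathbb{G}f_1$ is odd, and Proposition \ref{nonlinear} gives
\[\|v_1\|_X \lesssim \varepsilon, \qquad \|\mathcal{F}(v_1)-f_1\|_Y \lesssim \varepsilon^2.\]
Both estimates also hold with the additional weight $e^{c_1|k|/2\varepsilon}$. Thus the part of $\mathcal{F}(v_1)-f_1$ with $|k| \geq \frac12\sqrt{\lambda}$ is exponentially small in $\varepsilon^{-1}$. Consequently,
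\begin{equation}\label{residual}
\|\mathbb{G}\mathcal{F}(v_1)-v_1\|_X \lesssim \varepsilon^2.
\end{equation}

Let $v^+$ and $v^-$ be the even and odd parts of $v$. We use the norm
\[\|v\|_* = \|v^+\|_X+\varepsilon^{-\frac12}\,\|v^-\|_X\]
and the ball $\mathcal{B}=\{v:\|v-v_1\|_* \leq \varepsilon^{5/4}\}$. For $v \in \mathcal{B}$, we have $\|v^+\|_X \leq \varepsilon^{5/4}$ and $\|v^-\|_X \lesssim \varepsilon$. Moreover,
\[D\mathcal{F}(v)\,h = p(p-1)\,U^{p-2}\,v\,h - \varepsilon\,a_1\,y\,(\partial_th-Vh) + O(\varepsilon^2\|h\|_X)\]
in $Y$. The part of this operator which preserves parity has norm $O(\varepsilon^{5/4})$, and the part which reverses parity has norm $O(\varepsilon)$. Therefore
\begin{align*}
\|\mathbb{G}\,D\mathcal{F}(v)\,h\|_*
&\lesssim \varepsilon^{-1}\big( \varepsilon^{\frac54}\|h^+\|_X+\varepsilon\,\|h^-\|_X \big) + \varepsilon^{-\frac12}\big( \varepsilon\,\|h^+\|_X+\varepsilon^{\frac54}\|h^-\|_X \big) \\
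&\lesssim \varepsilon^{\frac14}\,\|h\|_*.
\end{align*}
By (\ref{residual}), the map $\mathbb{G}\mathcal{F}$ moves the center of $\mathcal{B}$ by $O(\varepsilon^{3/2})$ in this norm. Hence it is a contraction of $\mathcal{B}$, and has a fixed point. \\

\textbf{Proof of Theorem \ref{main}.}
Let $v$ be the fixed point from Proposition \ref{fixed}. By Proposition \ref{weights}, its Fourier series converges locally uniformly for $\tau>0$, and
\[|v| \lesssim \varepsilon\,n\,U \lesssim \varepsilon\,U.\]
The function $v$ solves (\ref{eqv}) in the sense of distributions, and $\tilde{u}=U+v$ lies between $\frac12U$ and $2U$.

The boundary values of $\tilde{u}$ are independent of time and equal to $U_\infty(1)+O(\varepsilon)$. They are analytic in $s$, since their Fourier coefficients are $O(e^{-|k|})$. By parabolic regularity, $\tilde{u}$ is smooth up to the boundary.

Finally, $\tilde{u} \approx W^{-\alpha}$ by Proposition \ref{V}. Thus $\tilde{u}$ blows up at every point of the circle $y=0$ and nowhere else. This circle corresponds to $\Gamma$, and $\dist(x,\Gamma) \approx \varepsilon|y|$. Hence the function $u=\varepsilon^{-2\alpha}\,\tilde{u}(s,y,t/\varepsilon^2)$ has all the stated properties.

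\end{document}
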